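\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\title{Infinitesimal freeness of finite-rank perturbations by interpolation in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Shlyakhtenko's theorem that unitarily invariant and Gaussian random matrices are asymptotically infinitesimally free from finite-rank matrices. Mixed moments are polynomial in the number of copies of the perturbation, so the theorem follows from ordinary asymptotic freeness by Lagrange interpolation.
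\end{abstract}
\maketitle

\section{Introduction}

Free probability describes the leading term of the mixed moments of large random matrices. The basic example is a random tuple $A(N)=(A_1(N),\dots,A_k(N))$ of $N\times N$ matrices, obtained by a Haar rotation or filled with independent Gaussian entries, together with a deterministic tuple. With $\tr=N^{-1}\Tr$, the classical result is the following.

\begin{theorem*}[Voiculescu \cite{V91,V98}; see also \cite{Dyk} and {\cite[\S5.4]{AGZ}}]
Let $A(N)$ be an ensemble from \S\ref{sec:haar} or \S\ref{sec:gauss}. Let $D(N)$ be a tuple of deterministic matrices, uniformly bounded in operator norm, whose joint $*$-moments with respect to $\tr$ converge. Then $\E\tr p(A(N),D(N))$ converges for every non-commutative polynomial $p$, and the two tuples are free with respect to the limit.
\end{theorem*}

Matrices of bounded rank are invisible in this limit, since they contribute only at order $1/N$. Shlyakhtenko \cite[Theorem 3.1]{Shl} proved that their contribution obeys the rule of infinitesimal (type B) freeness \cite{BGN,BS,FN}. Besides Voiculescu's theorem, his proof uses concentration on the unitary group for one ensemble, a genus expansion for the other, and an algebraic criterion for infinitesimal freeness. Other proofs, which also yield stronger results, use Weingarten calculus for unitarily invariant matrices \cite{CS,CHS,CDG} and traffic probability for Wigner matrices \cite{Au}. Each of these arguments analyzes the matrix model at order $1/N$.

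Our observation is that the contribution of the perturbation is already determined by the leading order. Replace the perturbation by $m$ copies of itself along the diagonal. By permutation invariance, each mixed moment is a polynomial of bounded degree in $t=m/N$. Voiculescu's theorem gives its limit for fixed $t>0$. This forces the coefficients to converge, and we may then put $t=1/N$.

For example, let $A$ be a single matrix with limit law $\tau$, and let $P_m$ project onto the first $m$ coordinates. Then
\[
\E\tr(P_mAP_mA)=t\,\E A_{11}^2+t\,(t-1/N)\,N\E|A_{12}|^2 .
\]
By freeness this tends to $t\tau(a)^2+t^2(\tau(a^2)-\tau(a)^2)$. Comparing coefficients shows that $\E\Tr(P_1AP_1A)=\E A_{11}^2\to\tau(a)^2$, which is the value that infinitesimal freeness prescribes. The general proof is hardly longer. It treats all the ensembles at once, and it requires neither an estimate on matrix entries nor a formula for the mixed moments.

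Grouping indices by their coincidences is standard in the moment method and underlies traffic probability \cite{Male}. That differentiating a family of free laws produces infinitesimal freeness goes back to \cite{BS,FN}. Our use of polynomiality is reminiscent of the replica trick and of the polynomial method of \cite{CGTV}, where the variable is $1/N$. To our knowledge, interpolation in the rank has not been used to prove this theorem before.

Section 2 contains the definitions and the interpolation lemma, and Section 3 the proof. Section 4 is not needed for that proof. It gives a second short argument, for the Haar, GOE and GUE models, which avoids even asymptotic freeness from deterministic matrices.

\section{Infinitesimal freeness.}

Fix $k$ and $N_0$. Let $\cP$ be the algebra of non-commutative polynomials in $a_1,\dots,a_k$ and $e_{ij}$, $1\le i,j\le N_0$. Let $\cA$ and $\cE$ be the unital subalgebras generated by the $a_l$ and by the $e_{ij}$. For $p\in\cP$, let $p^0\in\cA$ be the result of setting every $e_{ij}$ to zero. A \emph{law} is a unital linear functional.

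\subsection{The definition}
Call $x=(x_1,\dots,x_r)$ \emph{alternating} if its terms are taken alternately from $\cA$ and $\cE$, starting with either. For a law $\phi$ on $\cP$ put
\[
\Delta_x(\phi)=\phi\big((x_1-\phi(x_1))\cdots(x_r-\phi(x_r))\big).
\]
Expanding the product shows that $\Delta_x(\phi)$ is a fixed polynomial in finitely many values of $\phi$.

The algebras $\cA$ and $\cE$ are \emph{free} under $\phi$ if $\Delta_x(\phi)=0$ for all alternating $x$. Given a linear functional $\phi'$ with $\phi'(1)=0$, they are \emph{infinitesimally free} under $(\phi,\phi')$ if, for all alternating $x$,
\begin{equation}\label{eq:def}
\Delta_x(\phi+t\phi')=o(t)\qquad(t\to0).
\end{equation}
Reading off the coefficients of $1$ and $t$ gives the usual equivalent form \cite[\S2.1]{Shl}: whenever $x$ is alternating and all $\phi(x_s)=0$,
\begin{equation}\label{eq:def2}
\phi(x_1\cdots x_r)=0,\qquad
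\phi'(x_1\cdots x_r)=\sum_{s=1}^r\phi'(x_s)\,\phi(x_1\cdots x_{s-1}x_{s+1}\cdots x_r).
\end{equation}

\subsection{An interpolation lemma}

\begin{lemma}\label{lem:interp}
Let $c>0$ and let $f_N$ be polynomials of degree at most $d$. Suppose that $f(t)=\lim_N f_N(\lfloor tN\rfloor/N)$ exists for every $t\in[0,c]$. Then $f$ is a polynomial, and
\[
f_N(1/N)=f_N(0)+f'(0)/N+o(1/N).
\]
\end{lemma}

\begin{proof}
Choose distinct $t_0,\dots,t_d\in[0,c]$. The nodes $\lfloor t_jN\rfloor/N$ converge to these points, and the values of $f_N$ at the nodes converge. By Lagrange's formula the coefficients of $f_N$ converge, and the limit polynomial agrees with $f$ on $[0,c]$. Writing $f_N(t)=\sum_j c_{N,j}t^j$, we get $N(f_N(1/N)-f_N(0))=c_{N,1}+O(1/N)\to f'(0)$.
\end{proof}

\section{Asymptotic infinitesimal freeness for random matrices}

We first describe the two ensembles. In both, the joint distribution of $A(N)$ is invariant under conjugation by permutation matrices. Write $E_{ij}$ for the $N\times N$ matrix units and $E=(E_{ij})_{i,j\le N_0}$. For $N\ge N_0$ define
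\[
\tau_N(p)=\E\tr p(A(N),E),\qquad p\in\cP .
\]

\subsection{Unitarily invariant matrices.}\label{sec:haar}
Here $A_l(N)=U\Lambda_l(N)U^*$, where $U$ is a Haar unitary. The matrices $\Lambda_l(N)$ are deterministic, self-adjoint and uniformly bounded in norm, and $\tr q(\Lambda(N))$ converges to a limit $\tau(q)$ for every $q\in\cA$. (Some versions of Voiculescu's theorem assume that $\Lambda(N)$ and $D(N)$ converge jointly. By boundedness this holds along subsequences, and the resulting free limit is the same for all of them.)

The $1/N$ correction can exist on $\cP$ only if it exists on $\cA$, that is, only if
\begin{equation}\label{eq:H}
\lim_{N\to\infty}N\big(\tau_N(q)-\tau(q)\big)\quad\text{exists for every }q\in\cA .
\end{equation}
This is a condition on $\Lambda(N)$ alone. It is left implicit in \cite{Shl}, but it fails for $\Lambda_1(N)=N^{-1/2}I$ and $q=a_1$. We will assume it only where it is necessary.

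\subsection{Gaussian random matrices}\label{sec:gauss}
Here $A_l(N)=N^{-1/2}X_l$, where the $X_l$ are independent self-adjoint matrices with independent centered Gaussian entries on and above the diagonal. Above the diagonal the entries are either all standard real or all standard complex. On the diagonal they are real, with any fixed variance $\sigma^2$. This includes the GOE, the GUE, and the choice $\sigma^2=2$ of \cite{Shl}. (The variance factor printed there as $N^{-1/2}$ must be read as $N^{-1}$.)

For these matrices Voiculescu's theorem is \cite[Theorem 5.4.5]{AGZ}. The value of $\sigma$ plays no role in it, by H\"older's inequality, since changing $\sigma$ changes $A_l(N)$ by a diagonal matrix with entries of order $N^{-1/2}$. In particular $\tau(q)=\lim_N\tau_N(q)$ exists for $q\in\cA$.

\begin{lemma}\label{lem:gauss}
The Gaussian ensembles satisfy \eqref{eq:H}.
\end{lemma}

\begin{proof}
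For $q=a_{l_1}\cdots a_{l_d}$ we have
\[
\tau_N(q)=N^{-1-d/2}\sum_{i_1,\dots,i_d=1}^N\E\big[(X_{l_1})_{i_1i_2}\cdots(X_{l_d})_{i_di_1}\big].
\]
This is zero for odd $d$. Each summand depends only on which indices coincide, and a pattern with $s$ distinct indices occurs $N(N-1)\cdots(N-s+1)$ times. Hence $\tau_N(q)$ is a Laurent polynomial in $N$. Since it converges, it is a polynomial in $1/N$.
\end{proof}

\subsection{The main theorem}
For an integer $0\le m\le N/N_0$, let $E^{(m)}$ be the family of matrices
\[
E^{(m)}_{ij}=\sum_{b=0}^{m-1}E_{bN_0+i,\,bN_0+j},\qquad 1\le i,j\le N_0 .
\]
Thus $E^{(m)}$ consists of $m$ copies of $E$ in consecutive diagonal blocks. In particular $E^{(0)}=0$ and $E^{(1)}=E$.

\begin{lemma}\label{lem:poly}
There are laws $\tau_{N,t}$ on $\cP$, $t\in\mathbb R$, such that $t\mapsto\tau_{N,t}(p)$ is a polynomial of degree at most $\deg p$ and
\[
\tau_{N,m/N}(p)=\E\tr p(A(N),E^{(m)}),\qquad 0\le m\le N/N_0 .
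\]
\end{lemma}

\begin{proof}
Let $p$ be a monomial in which $d$ of the letters are $e_{ij}$'s. Expanding the factors $E^{(m)}_{ij}$ writes the right side as a sum over $(b_1,\dots,b_d)\in\{0,\dots,m-1\}^d$. Permuting the diagonal blocks preserves the distribution of $A(N)$. So a summand depends only on $p$, $N$ and the partition $\pi$ of $\{1,\dots,d\}$ that records which $b$'s coincide. Call its value $c_\pi$, and put $c_\pi=0$ if $\pi$ has more than $N/N_0$ classes. The sum equals
\[
\sum_\pi c_\pi\,m(m-1)\cdots(m-|\pi|+1).
\]
Define $\tau_{N,t}(p)$ by substituting $m=tN$, and extend linearly in $p$.
\end{proof}

Part (ii) of the next statement is Shlyakhtenko's theorem. Part (i) is its form when \eqref{eq:H} is not assumed.

\begin{theorem}\label{thm:main}
Let $A(N)$ be an ensemble from \S\ref{sec:haar} or \S\ref{sec:gauss}.
\begin{itemize}
\item[(i)] For every $p\in\cP$, the limits $\tau(p)=\lim_N\tau_N(p)$ and $\lim_N N(\tau_N(p)-\tau_N(p^0))$ exist. Moreover $\Delta_x(\tau_N)=o(1/N)$ for every alternating $x$.
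\item[(ii)] In the Gaussian case, and in the unitarily invariant case under the necessary condition \eqref{eq:H}, the limit
\[
\tau'(p)=\lim_{N\to\infty}\big(\E\Tr p(A(N),E)-N\tau(p)\big)
\]
exists for every $p\in\cP$, and $\cA$ and $\cE$ are infinitesimally free under $(\tau,\tau')$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $t\in[0,1/N_0]$ and let $m=\lfloor tN\rfloor$. The matrices $E^{(m)}_{ij}$ have norm at most $1$ and form a set closed under adjoints. For a nonconstant monomial $y\in\cE$,
\[
\tr y(E^{(m)})=\frac mN\Tr y(E)\longrightarrow t\Tr y(E).
\]
By Voiculescu's theorem, $\tau_{N,\lfloor tN\rfloor/N}$ therefore converges pointwise to a law $\phi_t$ under which $\cA$ and $\cE$ are free. Note also that $\tau_{N,1/N}=\tau_N$ and $\tau_{N,0}(p)=\tau_N(p^0)$.

Lemma \ref{lem:interp} applied to $f_N(t)=\tau_{N,t}(p)$ gives
\begin{equation}\label{eq:expansion}
\tau_N(p)=\tau_N(p^0)+\frac1N\,\frac{d}{dt}\Big|_{t=0}\phi_t(p)+o(1/N).
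\end{equation}
So both limits in (i) exist, and $\tau(p)=\tau(p^0)$.

Now apply Lemma \ref{lem:interp} to $f_N(t)=\Delta_x(\tau_{N,t})$, which is also a polynomial of bounded degree. Its limit $f(t)=\Delta_x(\phi_t)$ is identically zero, by freeness. Also $f_N(0)=0$, because for $m=0$ the elements of $\cE$ are evaluated to scalars, and scalars are free from everything. Hence $\Delta_x(\tau_N)=f_N(1/N)=o(1/N)$, which proves (i).

In (ii), condition \eqref{eq:H} holds by assumption or by Lemma \ref{lem:gauss}. Together with \eqref{eq:expansion} it shows that $\tau'$ exists on $\cP$. Thus $\tau_N=\tau+\tau'/N+o(1/N)$ pointwise, and
\[
\Delta_x(\tau+\tau'/N)=\Delta_x(\tau_N)+o(1/N)=o(1/N).
\]
Since $\Delta_x(\tau+t\tau')$ is a polynomial in $t$, this is \eqref{eq:def}.
\end{proof}

The comparison with a true free product follows in the same way. Let $\nu_t$ be the law on $\cE$ with $\nu_t(y)=t\Tr y(E)$ for nonconstant monomials $y$, so that $\nu_{1/N}$ is the law of $E$. Let $\alpha_N$ be the restriction of $\tau_N$ to $\cA$, and let $*$ denote the free product of laws.

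\begin{theorem}
For either ensemble and every $p\in\cP$,
\[
\tau_N(p)=(\alpha_N*\nu_{1/N})(p)+o(1/N).
\]
\end{theorem}

\begin{proof}
A moment of a free product is a fixed polynomial in the moments of its factors. So $f_N(t)=\tau_{N,t}(p)-(\alpha_N*\nu_t)(p)$ is a polynomial of bounded degree, and $f_N(0)=0$. Since $\phi_t=\tau|_{\cA}*\nu_t$, Lemma \ref{lem:interp} applies with $f=0$.
\end{proof}

When $\tau'$ vanishes on $\cA$, as it does for the GUE, we may replace $\alpha_N$ by $\tau|_{\cA}$ and obtain the formula of \cite[Theorem 3.2]{Shl}.

The proof of Theorem \ref{thm:main}(i) used only permutation invariance and the conclusion of Voiculescu's theorem. It applies unchanged to any ensemble with these two properties, such as real Wigner matrices with i.i.d.\ entries having all moments (compare \cite{Au}).

\section{Some computations: a second route through matrix entries.}

For a reader who prefers not to invoke asymptotic freeness from deterministic matrices, we derive Theorem \ref{thm:main}(ii) again from a second moment computation. In this section $A(N)$ is the ensemble of \S\ref{sec:haar} or a tuple of independent GOE or GUE matrices. We use two properties:
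\begin{itemize}
\item[(a)] the distribution of $A(N)$ is invariant under real orthogonal conjugation;
\item[(b)] $\tr q(A(N))\to\tau(q)$ in probability and in expectation, for every $q\in\cA$.
\end{itemize}
In the Haar case (b) is the hypothesis, so nothing is cited. In the Gaussian case it is the multi-matrix form of Wigner's theorem \cite[Theorem 5.4.2]{AGZ}, which also suffices for Lemma \ref{lem:gauss}.

The formula below is that of \cite[Lemmas 3.1 and 3.2]{Shl}, called cyclic monotone independence in \cite{CHS}. The principle behind it, that a corner of a randomly rotated matrix is nearly scalar, is familiar from work on outliers such as \cite{BN}.

\begin{lemma}\label{lem:entries}
If $q_1,\dots,q_r\in\cA$, and $F_1,\dots,F_r\in\cE$ have no constant term, then
\[
N\tau_N(F_1q_1\cdots F_rq_r)\longrightarrow\Tr\big(F_1(E)\cdots F_r(E)\big)\prod_{s=1}^r\tau(q_s).
\]
\end{lemma}

\begin{proof}
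Let $M=q(A(N))$ with $q\in\cA$. By (a), the number $\gamma=\|\xi^TM\eta\|_{L^2}$ is the same for all real orthonormal pairs $\xi,\eta$. Summing over pairs of distinct standard basis vectors $\varepsilon_i,\varepsilon_j$ gives $(N-1)\gamma^2\le\tau_N(q^*q)$, so $\gamma\to0$. For $i\ne j$ and $\xi,\eta=(\varepsilon_i\pm\varepsilon_j)/\sqrt2$ we have
\[
M_{ii}-M_{jj}=\xi^TM\eta+\eta^TM\xi .
\]
Averaging over $j$ gives $\|M_{ii}-\tr M\|_{L^2}\le2\gamma$. By (b), $M_{ij}\to\delta_{ij}\tau(q)$ in probability.

The entries are also bounded in every $L^{2n}$, because
\[
|M_{ij}|^{2n}\le\big((M^*M)_{jj}\big)^n\le\big((M^*M)^n\big)_{jj},
\]
and the right side has expectation $\tau_N((q^*q)^n)$. The left side of the lemma is the expectation of a fixed polynomial in the entries of the $N_0\times N_0$ corners of the $q_s(A(N))$. By uniform integrability we may replace each corner by $\tau(q_s)I$ in the limit.
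\end{proof}

\begin{proof}[Second proof of Theorem \ref{thm:main}(ii) for these ensembles]
Let $\cJ$ be the ideal generated by the $e_{ij}$. Up to cyclic rotation, each monomial in $\cJ$ has the form in Lemma \ref{lem:entries}. Hence $\tau$ vanishes on $\cJ$ and $\tau'$ exists there. By \eqref{eq:H}, $\tau'$ exists on $\cP=\cA\oplus\cJ$.

It remains to check \eqref{eq:def2} for $r\ge2$, the case $r=1$ being trivial. The centered elements of $\cE$ are those with no constant term. So $x_1\cdots x_r\in\cJ$, and the first equation holds.

Suppose that at least two of the $x_s$ come from $\cE$. Then a centered element of $\cA$ stands between two of them, so the left side of the second equation vanishes by Lemma \ref{lem:entries}. The right side vanishes because each shortened word still lies in $\cJ$. Otherwise the product is $qFq'$, with $F\in\cE$ centered and $q,q'\in\cA$ possibly equal to $1$. Both sides then equal $\tau(qq')\Tr F(E)$.
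\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{Au} B. Au, Finite-rank perturbations of random band matrices via infinitesimal free probability, \emph{Comm. Pure Appl. Math.} 74 (2021); arXiv:1906.10268.
\bibitem{BS} S. T. Belinschi and D. Shlyakhtenko, Free probability of type B: analytic interpretation and applications, \emph{Amer. J. Math.} 134 (2012).
\bibitem{BN} F. Benaych-Georges and R. R. Nadakuditi, The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices, \emph{Adv. Math.} 227 (2011).
\bibitem{BGN} P. Biane, F. Goodman and A. Nica, Non-crossing cumulants of type B, \emph{Trans. Amer. Math. Soc.} 355 (2003).
\bibitem{CDG} G. C\'ebron, A. Dahlqvist and F. Gabriel, Freeness of type B and conditional freeness for random matrices, arXiv:2205.01926.
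\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem{CHS} B. Collins, T. Hasebe and N. Sakuma, Free probability for purely discrete eigenvalues of random matrices, \emph{J. Math. Soc. Japan} 70 (2018); arXiv:1512.08975.
\bibitem{CS} S. Curran and R. Speicher, Asymptotic infinitesimal freeness with amalgamation for Haar quantum unitary random matrices, \emph{Comm. Math. Phys.} 301 (2011).
\bibitem{Dyk} K. Dykema, On certain free product factors via an extended matrix model, \emph{J. Funct. Anal.} 112 (1993).
\bibitem{FN} M. F\'evrier and A. Nica, Infinitesimal non-crossing cumulants and free probability of type B, \emph{J. Funct. Anal.} 258 (2010).
\bibitem{Male} C. Male, Traffic distributions and independence: permutation invariant random matrices and the three notions of independence, \emph{Mem. Amer. Math. Soc.} 267 (2020).
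\bibitem{Shl} D. Shlyakhtenko, Free probability of type B and asymptotics of finite-rank perturbations of random matrices, \emph{Indiana Univ. Math. J.} 67 (2018); arXiv:1509.08841. References are to the arXiv version.
\bibitem{V91} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).
\bibitem{V98} D. Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, \emph{Internat. Math. Res. Notices} (1998), no.~1.
\end{thebibliography}
\end{document}
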